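# Periodic orbits of the swinging Atwood's machine away from the integrable mass ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which periodic orbits of the integrable swinging Atwood's machine survive a small change of the mass ratio $\mu=3$. *Every* resonant torus breaks up and leaves exactly two or exactly four orbits, whose stability types and limiting initial conditions we give explicitly. We also prove that the machine has a periodic orbit for every $\mu>1$.

## I. INTRODUCTION.

The periodic orbits of an integrable Hamiltonian system come in continuous families, each filling a resonant torus. Such families are fragile, and a slight change of a parameter is expected to leave only a few members of each. Which members remain is seldom known for all the resonances of a given mechanical system, because the effect that selects them is exponentially small in the order of the resonance.

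The swinging Atwood's machine is a natural place to ask this question. It is integrable when the counterweight is $\mu=3$ times as heavy as the swinging mass [1]. Nunes, Casasayas and Tufillaro [2] classified the periodic orbits of that case by a rotation number $\rho$, whose monotonicity they read from a graph.

For the other ratios $\mu>1$ there is no second integral meromorphic in the complex domain [3,4]. The same obstruction appears with massive pulleys [5] or a massive string [6]. These theorems concern a complex neighborhood of a radial orbit and do not locate periodic motions. To our knowledge, such motions have been found for $\mu\neq3$ only numerically, or by expansions near $\mu=1$ [6–8].

The classical tool for selecting the survivors is the method of Poincaré and Melnikov [9]. The closest precedent we know for treating all resonances at once is in elliptic billiards, where complex singularities show that the Melnikov potential is not constant [10]. To count the orbits we need more, namely all the critical points of the potential. We obtain them by reducing each Fourier coefficient to a single real integral and proving that this integral has a definite sign.

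In this paper we first prove the monotonicity observed in [2]. We then show that, for small $\mu-3\neq0$, the torus $\rho=p/q$ leaves exactly two periodic orbits if $p$ is odd and exactly four if $p$ is even, half of them elliptic and half hyperbolic. How small $\mu-3$ must be depends on $p/q$. Together with the loop orbit of [2], these account for *all* periodic orbits with a given bound on the period and a given clearance from the pulley. It also follows that, apart from countably many exceptions, the ratios near 3 admit no *real* analytic second integral. Finally, we construct an analogue of the loop orbit for every $\mu>1$.

## II. THE SEPARATED EQUATIONS.

With unit swinging mass and unit gravity, the Hamiltonian is

$$H=\frac{p_r^2}{2(1+\mu)}+\frac{p_\theta^2}{2r^2}+r(\mu-\cos\theta). \tag{1}$$

For $\mu>1$ all energies are equivalent by scaling, so we fix $H=1$. An orbit that reaches $r=0$ ends there and is not counted as periodic.

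Up to a factor, the separating coordinates of [1,2] are

$$x=2\sqrt r\,\sin\beta,\qquad y=2\sqrt r\,\cos\beta,\qquad \beta=(\theta+\pi)/4. \tag{2}$$

Put $Q=x^2+y^2$ and $\mu=3+\varepsilon$. Define a new time by $dt=Q\,ds/\sqrt2$, and denote $d/ds$ by a prime. The motion takes place on the zero level of

$$\frac{Q(H-1)}{\sqrt2}=\frac1{\sqrt2}\left[\frac{p_x^2+p_y^2}{2}+x^4-x^2+y^4-y^2+\varepsilon Q\left(r-\frac{\dot r^2}{2}\right)\right]+O(\varepsilon^2). \tag{3}$$

For $\varepsilon=0$ this gives

$$x'^2=h+x^2-x^4,\qquad y'^2=-h+y^2-y^4, \tag{4}$$

where $I=4h$ is the invariant used in [2].

If $h=0$, both $x$ and $y$ tend to zero and the orbit hits the pulley. Adding $2\pi$ to $\theta$ replaces $(x,y)$ by $(y,-x)$, so every other orbit has exactly one representative with $0<I\le1$ and $y>0$. On it $x$ oscillates in $[-a,a]$ and $y$ in $[d,c]$, where

$$a^2=\frac{1+\sqrt{1+I}}2,\qquad c^2=\frac{1+\sqrt{1-I}}2,\qquad d^2=\frac{1-\sqrt{1-I}}2. \tag{5}$$

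Let $x(u)$ solve eq. (4) with $x(0)=0$ and $x'(0)>0$, and let

$$y(v)=\frac{d}{\operatorname{dn}(cv\,|\,m_2)},\qquad m_2=1-\frac{d^2}{c^2}. \tag{6}$$

The orbits on the torus $I$ are $(x(s),y(s+\psi))$, with $\psi$ a constant phase. At $I=1$ the torus shrinks to the loop orbit $y=1/\sqrt2$.

## III. THE ROTATION NUMBER (RESONANT TORI)

The rotation number of [2] is $\rho=T_2/T_1$, where $T_1$ is the period of $x^2$ and $T_2$ is that of $y$. Writing $m_1=a^2/\sqrt{1+I}$, we have

$$T_1=\frac{2K(m_1)}{(1+I)^{1/4}},\qquad T_2=\frac{2K(m_2)}c=\pi\sqrt2\,F(\tfrac14,\tfrac34;1;1-I). \tag{7}$$

The hypergeometric form follows from the substitution $2y^2=1+\sqrt{1-I}\cos\phi$ in the period integral. The periods satisfy

$$\frac d{dI}\left[I(1+I)\frac{dT_1}{dI}\right]=-\frac3{16}T_1,\qquad \frac d{dI}\left[I(1-I)\frac{dT_2}{dI}\right]=\frac3{16}T_2. \tag{8}$$

The second equation is the hypergeometric one. To get the first, put $R=h+x^2-x^4$ and integrate around $[-a,a]$ the identity

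$$\left[\partial_h\,h(1+4h)\,\partial_h+\tfrac34\right]R^{-1/2}=\partial_x\frac{(1-h)x-4x^3+3x^5}{4R^{3/2}}.$$

The two equations (8) are exchanged by $I\to-I$, and both periods equal $\log(64/I)+o(1)$ as $I\to0$. The logarithmic expansion of $F$ [11, 15.3.10] therefore gives, for $0<I<1$,

$$T_{1,2}=\sum_{j\ge0}c_j(\mp I)^j(e_j-\log I). \tag{9}$$

Here $c_j=(\frac14)_j(\frac34)_j/j!^2$ and $e_j=2\Psi(j+1)-\Psi(j+\frac14)-\Psi(j+\frac34)$, with $\Psi$ the digamma function.

Concavity of $\Psi$ gives $0<e_j<1/j$ for $j\geq1$, and $jc_j$ increases to $1/(\pi\sqrt2)$. Also $c_1=3/16$ and $e_1=6\log2-10/3<5/6$. Only odd $j$ contribute to $T_2-T_1$, and $I^j(e_j-\log I)\le \exp(je_j-1)/j$. Hence

$$0<T_2-T_1<\frac38e^{-1/6}+\frac{\sqrt2}{\pi}\left(\frac{\pi^2}8-1\right)<0.43. \tag{10}$$

In particular $\rho>1$, and $\rho\to1$ as $I\to0$.

Now let $\lambda_i=-I\,d\log T_i/dI$, so that $I\,d\log\rho/dI=\lambda_1-\lambda_2$. By eq. (8),

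$$\frac{d\lambda_1}{dI}=\frac{\lambda_1^2}I+\frac{\frac3{16}-\lambda_1}{1+I},\qquad \frac{d\lambda_2}{dI}=\frac{\lambda_2^2}I-\frac{\frac3{16}-\lambda_2}{1-I}. \tag{11}$$

Since $T_2$ decreases, integrating eq. (8) from $I$ to 1 shows that $\lambda_2<3/16$ for $I<1$. At $I=1$ we have $\lambda_2=3/16$, and the last fraction in eq. (11) has the positive limit $9/512$.

Thus $\lambda_1-\lambda_2$ has a positive derivative at any of its zeros in $(0,1]$. If it were nonpositive at some $I_0$, it would be negative on all of $(0,I_0)$. Then $\rho$ would decrease from 1, contrary to eq. (10).

We conclude that *$d\rho/dI>0$ on $(0,1]$, so each number between 1 and*

$$\rho_*=\frac{\pi}{2^{1/4}K\big((2+\sqrt2)/4\big)}\approx1.10069 \tag{12}$$

*is the rotation number of exactly one torus.* The number $\rho_*$ is irrational, by Schneider's theorem that $K(m)/\pi$ is transcendental for algebraic $m\in(0,1)$ [12].

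## IV. THE MELNIKOV POTENTIAL

We use the surface of section $\theta=\pi$, $p_\theta>0$, that is, $x=0$, $x'>0$. On it $p_r\,dr=p_y\,dy$, so $J=\oint p_y\,dy$ and $\alpha=v/T_2 \pmod 1$ are canonical coordinates. For $\varepsilon=0$ the return map is

$$f_0(\alpha,J)=(\alpha+\Omega(J),J),\qquad \Omega=2/\rho. \tag{13}$$

As $J$ decreases with $I$, Sec. III shows that $d\Omega/dJ>0$. On any compact part of the section, the return map $f_\varepsilon$ for small $\varepsilon$ preserves area and is analytic in the point and in $\varepsilon$.

Fix a torus $J=J_0$ with $\rho=p/q$ in lowest terms. Its orbits close after $N$ returns, where $N=p$ for odd $p$ and $N=p/2$ for even $p$. Define

$$W(\psi)=\oint\left(\tfrac12\dot r^2-r\right)dt \tag{14}$$

along the unperturbed orbit with phase $\psi=T_2\alpha$. Integrating Hamilton's equation for $J$ from eq. (3), we find that $f_\varepsilon^N$ has the form

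$$\alpha_N=\alpha+N\Omega(J)+O(\varepsilon),\qquad J_N=J+\varepsilon\left[T_2\frac{dW}{d\psi}+O(|J-J_0|+|\varepsilon|)\right]. \tag{15}$$

Our task is to find the critical points of $W$.

Let $\Lambda=x'y-xy'=Q\beta'$. Then

$$\left(\tfrac12\dot r^2-r\right)dt=\frac{x'^2+y'^2-x^4-y^4-2x^2y^2-\Lambda\beta'}{4\sqrt2}\,ds.$$

Terms that involve only one oscillator contribute constants to $W$. The angle $\beta=\arctan(x/y)$ is periodic and $\Lambda'=-2xy(x^2-y^2)$. An integration by parts therefore gives $W=\text{const}+\oint\Phi\,ds/(2\sqrt2)$, where

$$\Phi=\frac43x^4-x^2y^2-xy(x^2-y^2)\beta=x\int_0^x\frac{\zeta^2(x^2+\zeta^2)}{y^2+\zeta^2}\,d\zeta. \tag{16}$$

The function $\Phi(x(u),y(v))$ is even in $u$ and in $v$, with periods $T_1$ and $T_2$. The only Fourier modes that contribute to $W$ are those whose two frequencies are the same multiple of

$$\nu=\frac{2\pi q}{T_1}=\frac{2\pi p}{T_2}=\frac{2\pi(p-q)}{T_2-T_1}>14. \tag{17}$$

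The inequality comes from eq. (10). We compute the coefficient for $\nu$; the same calculation applies to its multiples.

The function $y^2$ is elliptic of order two, with periods $T_2$ and $2iA$, where $A=K(1-m_2)/c\ge\pi/2$. On the middle line of its period rectangle,

$$y(w+iA)^2=-z(w)^2,\qquad z(w)=d\operatorname{sc}(cw\,|\,m_2),\qquad z_w^2=h+z^2+z^4.$$

For $\zeta>0$, the zeros of $y^2+\zeta^2$ lie at $iA\pm w$, where $z(w)=\zeta$ and $0<w<T_2/2$. The residue theorem gives

$$\int_0^{T_2}\frac{\cos\nu v}{y(v)^2+\zeta^2}\,dv=\frac{\pi\sin\nu w}{\zeta\,z_w\sinh\nu A}. \tag{18}$$

Define $w(u)$ by $z(w(u))=x(u)$, and let $\mathcal D$ be the region $0<u<T_1$, $0<w<w(u)$. Inserting eq. (18) in eq. (16), we obtain

$$\int_0^{T_1}\!\!\int_0^{T_2}\Phi\cos\nu u\cos\nu v\,dv\,du=-\frac{\pi}{\sinh\nu A}\iint_{\mathcal D}xz(x^2+z^2)\sin\nu(u-w)\,dw\,du. \tag{19}$$

We have replaced $\cos\nu u\sin\nu w$ by $-\sin\nu(u-w)$, which the symmetry $u\to T_1-u$ allows.

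One more integration can be done exactly. Since $x_{uu}=x-2x^3$ and $z_{ww}=z+2z^3$,

$$2xz(x^2+z^2)=(\partial_u+\partial_w)(xz_w-x_uz).$$

Moreover $dw/du<1$ inside $(0,T_1)$, so each line $u-w=\sigma$ with $0<\sigma<T_1$ meets $\mathcal D$ in one segment. The lower end of the segment contributes a multiple of $\int_0^{T_1}x(\sigma)\sin\nu\sigma\,d\sigma$, which vanishes by symmetry. The upper end, where $z=x$ and $\sigma=u-w(u)$, makes eq. (19) equal to $\pi b(\nu)/(2\sinh\nu A)$, with

$$b(\nu)=-\int_0^{T_1}P\sin\nu\sigma\,d\sigma,\qquad P=x(z_w-x_u). \tag{20}$$

Therefore

$$W(\psi)=\text{const}+\frac{\pi N}{\sqrt2\,T_2}\sum_{j\ge1}\frac{b(j\nu)}{\sinh j\nu A}\cos j\nu\psi. \tag{21}$$

The exponentially small factor is now explicit, and it remains to bound $b(\nu)$ from below. Along the upper boundary of $\mathcal D$ introduce the positive functions

$$\kappa=\frac{z_w-x_u}{2x},\qquad \omega=\frac{z_w+x_u}{2x}.$$

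They are exchanged by $u\to T_1-u$, and they satisfy

$$2\kappa\omega=x^2,\qquad 2\kappa\omega(\kappa^2+\omega^2-1)=h,\qquad \frac{d\sigma}{du}=\frac{2\kappa}{\kappa+\omega},\qquad P=4\kappa^2\omega. \tag{22}$$

With $D=d/d\sigma$, the equations for $x$ and $z$ give

$$D(\kappa^k\omega^l)=\tfrac12\kappa^{k-1}\omega^l\left[(3k-l)\omega^2-(3l-k)\kappa^2+l-k\right]. \tag{23}$$

In particular $D\kappa>\omega^2$ and $D\omega<0$, so $\kappa$ rises from 0 to $\infty$ while $\omega$ falls from $\infty$ to 0. Near $\sigma=0$ they are of order $\sigma^{3/5}$ and $\sigma^{-1/5}$. These rates justify the integrations by parts below, none of which leaves a boundary term.

If $l/3<k<3l$, the bracket in eq. (23) decreases. The monomial $\kappa^k\omega^l$ then vanishes at both ends and has a single maximum.

The function $\kappa\omega^3$ is largest at $\kappa=1/2$. There $\omega(\omega^2-3/4)=h\le1/4$, so $\omega\le1$. Hence $\kappa\omega^3\le1/2$, and by symmetry $\kappa^3\omega\le1/2$. Also $\kappa\omega\le a^2/2<0.604$. Multiplying suitable powers of these bounds yields

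$$\kappa^2\omega^3<0.332,\qquad \kappa^2\omega^5<0.275,\qquad \kappa^4\omega^3<0.201,\qquad P<2.2. \tag{24}$$

Equations (22) and (23) also give

$$\begin{aligned}D^2P-P&=8\omega^3-48\kappa^2\omega^3,\\ D(8\omega^3)&=-24\kappa\omega^3-6h\omega^2/\kappa^2,\\ D(48\kappa^2\omega^3)&=96\kappa\omega^3-240\kappa^3\omega^3+36h\omega^2.\end{aligned} \tag{25}$$

Multiply the first line by $\nu\sin\nu\sigma$ and integrate by parts over $(0,T_1)$. Use the primitive $1-\cos\nu\sigma$ for the term $8\omega^3$, and $-\cos\nu\sigma$ for the term $48\kappa^2\omega^3$. Dropping the positive integral of $6h(\omega/\kappa)^2(1-\cos\nu\sigma)$, we get

$$\nu(1+\nu^2)\,b(\nu)\ge24\int\kappa\omega^3d\sigma-36h\int\omega^2\cos\nu\sigma\,d\sigma-120\int G\cos\nu\sigma\,d\sigma, \tag{26}$$

where $G=\kappa\omega^3-2\kappa^3\omega^3$. We estimate the three terms in turn.

For the first, symmetrize under $u\to T_1-u$ and put $x=a\sin\phi$:

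$$24\int\kappa\omega^3d\sigma=6\int_0^{T_1}x^4du=12a^4\int_0^{\pi/2}\frac{\sin^3\phi\,d\phi}{\sqrt{a^2+(a^2-1)/\sin^2\phi}}\ge\frac{8a^4}{\sqrt{1+\frac52(a^2-1)}}\ge8. \tag{27}$$

The first inequality is Jensen's, with the weight $\frac32\sin^3\phi$. The second follows from $a^8\ge1+4(a^2-1)$.

For the second term, split $\omega^2$ into $\min(\omega^2,2)$ and the excess over 2. The first part decreases, so its cosine integral is at most $2/\nu$. Since $\omega^2<D\kappa$, the integral of the excess is at most the value of $\kappa$ where $\omega^2=2$. By eq. (22) that value is less than $h/(2\sqrt2)$. Thus

$$36h\int\omega^2\cos\nu\sigma\,d\sigma\le9\left(\frac17+\frac1{8\sqrt2}\right)<2.09. \tag{28}$$

For the third term, note that

$$DG=\omega^3-4\kappa^2\omega^3-6\kappa^2\omega^5+6\kappa^4\omega^3.$$

Here $\omega^3$ decreases, and each of the other monomials has a single maximum. By eq. (24), the total increase of $DG$ is less than $4(0.332)+6(0.275)+6(0.201)<4.2$. Hence

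$$120\int G\cos\nu\sigma\,d\sigma=\frac{120}{\nu^2}\int(1-\cos\nu\sigma)\,D^2G\,d\sigma\le\frac{240\times4.2}{14^2}<5.15. \tag{29}$$

Together, eqs. (26)–(29) show that on every resonant torus

$$b(\nu)>\frac{3}{4\nu(1+\nu^2)}. \tag{30}$$

The higher harmonics are now easily controlled. The total variation of $P$ is less than 4.4, so $|b(j\nu)|<4.4/(j\nu)$. For $\nu>14$ this gives

$$\sum_{j\ge2}j^2\,\frac{|b(j\nu)|}{b(\nu)}\,\frac{\sinh\nu A}{\sinh j\nu A}<6(1+\nu^2)\sum_{j\ge2}j\,e^{-(j-1)\pi\nu/2}<10^{-6}.$$

Differentiating eq. (21) and using $|\sin j\nu\psi|\le j|\sin\nu\psi|$, we arrive at

$$\frac{dW}{d\psi}=-C\,[1+\eta(\psi)]\sin\nu\psi,\qquad C>0,\quad|\eta|<10^{-6}. \tag{31}$$

*On every resonant torus, the critical points of $W$ are exactly $\psi_j=j\pi/\nu$. They are nondegenerate maxima for even $j$ and nondegenerate minima for odd $j$.*

## V. THE SURVIVING PERIODIC ORBITS

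To find the fixed points of $f_\varepsilon^N$ near the torus, solve the first equation of (15) for $J=J_0+O(\varepsilon)$. Substitute this in $(J_N-J)/\varepsilon=0$. By eq. (31) and the implicit function theorem, there are exactly $2p$ solutions, one near each $\alpha_j=j/(2p)$. Since $f_\varepsilon^N$ has unit determinant, its trace at these points is

$$2+\varepsilon NT_2^2\,\frac{d\Omega}{dJ}\,\frac{d^2W}{d\psi^2}(\psi_j)+O(\varepsilon^2). \tag{32}$$

One return changes $j$ by $4q$ modulo $2p$. The orbits are therefore labeled by $j$ modulo 2 when $p$ is odd, and by $j$ modulo 4 when $p$ is even. Evaluating eqs. (2) and (6) at $x=0$ gives our main result.

*Let $p/q$ be any fraction in lowest terms with $1<p/q<\rho_*$, and let $\rho(I)=p/q$. For all sufficiently small $\mu-3\neq0$, this torus gives rise to exactly two periodic orbits ($j=0,1$) if $p$ is odd, and exactly four ($j=0,1,2,3$) if $p$ is even. Orbit $j$ is elliptic if $(-1)^j(\mu-3)>0$ and hyperbolic otherwise. Up to $O(\mu-3)$, its initial conditions are*

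$$r=\frac{1-\sqrt{1-I}}{8\operatorname{dn}^2\!\big(jK(m_2)/p\,|\,m_2\big)},\qquad\theta=\pi,\qquad\dot r=\sqrt{\frac12-2r-\frac I{32r}},\qquad\dot\theta=\sqrt{\frac I{8r^3}}. \tag{33}$$

For example, the family $11/10$ leaves two orbits and the family $12/11$ leaves four. The same argument applied to any power of $f_\varepsilon^N$ produces these fixed points and no others.

The loop orbit is the fixed point $J=0$. Its multipliers are $\exp(\pm4\pi i/\rho_*)$, which are not roots of unity. It therefore continues to $\mu$ near 3, and remains an isolated fixed point of any given power of $f_\varepsilon$. Since $d\Omega/dJ\ne0$ at $J=0$, Moser's twist theorem [13] shows that the continued orbit is stable.

Now take any sequence of periodic orbits with $\mu\to3$, bounded periods, and $r$ bounded away from zero. A subsequence converges to a periodic orbit of the integrable machine. The limit is either the loop orbit or lies on a resonant torus, and in both cases the local uniqueness just proved applies. Hence the list is complete in the following sense.

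*Given $\delta>0$ and $T>0$, there is an $\varepsilon_0>0$ such that, for $0<|\mu-3|<\varepsilon_0$, every periodic orbit with $r\ge\delta$ and period at most $T$ is the continued loop orbit or one of the orbits (33).*

Something can also be said about infinitely many resonances at one value of $\mu$. Fix a closed interval $\mathcal I\subset(2/\rho_*,2)$ of positive length. For $\varepsilon$ in some interval about zero, the twist theorem provides two invariant curves that depend continuously on $\varepsilon$ and whose rotation numbers enclose $\mathcal I$. Between them lie uncountably many invariant curves with irrational rotation numbers in $\mathcal I$. By the Poincaré–Birkhoff theorem, there is also a periodic orbit for each rational in $\mathcal I$.

We apply to this annulus a theorem of Fierobe and Sorrentino [14]. It concerns an analytic family of exact symplectic twist maps and a rational number lying in the twist interval of each member. It states that the parameters for which an invariant graph is filled by periodic points of that rotation number form either a discrete set or the whole parameter interval. Our count excludes the second alternative for every rational in $\mathcal I$. So, outside a countable set of $\mu$, there is no such graph for any of these rationals.

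Suppose that one of these $\mu$ admitted a nonconstant real analytic integral on the level $H=1$. Its restriction to the section would be nonconstant, but constant on each irrational curve. Each of those curves would be either entirely critical or entirely regular, and by analyticity only finitely many could be critical.

Near a regular one, the level curves would be invariant graphs on which $f_\varepsilon$ is conjugate to a rotation. Disjoint invariant graphs of a twist map cannot share an irrational rotation number. Some of these graphs would therefore be filled by periodic points, a contradiction.

Thus *every $\mu$ near 3 has infinitely many periodic orbits, and all but countably many such $\mu$ have no nonconstant real analytic integral on the energy level.*

## VI. LOOP ORBITS

We end by showing that an orbit of the loop type exists far from the integrable ratio as well. Let $\mu>1$, and put

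$$k=\sqrt{1+\mu},\qquad n=\lfloor k/2\rfloor,\qquad\varphi_*=n\pi/k.$$

The case $\mu=3$ is solved explicitly in [2], so we assume $\mu\neq3$. Then $\varphi_*\le\pi/2<\varphi_*+\pi/k<\pi$.

The machine is equivalent to a particle on a cone [15], and the role of $k$ in close passages by the pulley is known from [3,16]. We unroll the cone by setting $\varphi=\theta/k$ and $Z=kre^{i\varphi}$, with $\theta$ now a real variable. Then

$$\ddot Z=-\gamma(\varphi),\qquad\gamma=e^{i\varphi}\left[\frac{\mu-\cos k\varphi}k+i\sin k\varphi\right],\qquad\frac{d\gamma}{d\varphi}=ie^{i\varphi}\frac\mu k(1+\cos k\varphi). \tag{34}$$

The acceleration is bounded, and $|\dot Z|\le\sqrt2$.

Release the mass from rest at $\theta=-\theta_0$. Call $\theta_0\in(0,\pi)$ *admissible* if the orbit reaches $\theta=n\pi$ at some time $t_*$, with $r>0$ and $\dot\theta>0$ on $(0,t_*]$. The admissible values form an open set, on which

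$$U(\theta_0)=k\dot r(t_*)=\operatorname{Re}\big(\dot Z(t_*)e^{-i\varphi_*}\big)$$

is continuous. If $U=0$, reflection in the line $\theta=n\pi$ shows that the mass comes to rest again at time $2t_*$, so the orbit is periodic. We shall find an admissible interval on which $U$ changes sign.

Two preliminary facts are needed. The first is that an orbit cannot keep $\dot\theta>0$ and $\theta<n\pi$ forever. Indeed,

$$k^2\ddot r=r\dot\theta^2-\mu+\cos\theta\le\sqrt2\,\dot\theta-(\mu-1),$$

which would force $\dot r\to-\infty$.

The second concerns a released orbit that hits the pulley at time $t_c$, with limiting angle $\varphi_c$, before leaving the sector $-\pi/k\le\varphi\le\varphi_*$. Its limiting velocity is $-\sqrt2e^{i\varphi_c}$. Given a small $\delta$, all sufficiently close orbits satisfy

$$\dot Z=-\sqrt2e^{i\varphi_c}+O(\delta),\qquad Z=-\sqrt2(t-t_c)e^{i\varphi_c}+O(\delta^2) \tag{35}$$

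for $|t-t_c|\le\delta$, as long as they exist. The sector is narrower than $\pi$, so these orbits must leave it or collide before $t_c+\delta$. Consequently, along admissible values approaching the collision orbit,

$$t_*\to t_c,\qquad U\to-\sqrt2\cos(\varphi_*-\varphi_c). \tag{36}$$

Apply this first to the vertical fall $\theta_0=\pi$, for which $\varphi_c=-\pi/k$. For $\theta_0$ slightly less than $\pi$, the equation $\dot p_\theta=-r\sin\theta$ shows that $p_\theta$ grows until $\theta=0$. No collision occurs in that stage, because $|p_\theta|\le\sqrt2\,r$.

For $0\le\varphi\le\varphi_*$, eq. (35) gives $r\dot\theta=\sqrt2\sin(\varphi+\pi/k)+O(\delta)$, which is bounded below by a positive constant. So $d\log r/d\varphi$ is bounded, and again there is no collision. These $\theta_0$ are therefore admissible, and $U>0$ for them by eq. (36).

Let $(\theta_1,\pi)$ be the largest admissible interval ending at $\pi$, and suppose first that $\theta_1>0$. The orbit released at $-\theta_1$ must fail either by collision or by the vanishing of $p_\theta$ at a point with $r>0$.

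In the latter case $\theta$ is not a multiple of $\pi$ at that point, since radial motions stay radial. Then $p_\theta$ changes sign before $\theta=n\pi$, and the neighboring orbits are not admissible either, which is impossible.

So the orbit collides, and it does so after crossing $\theta=0$. Thus $0<\varphi_c\le\varphi_*$, and eq. (36) gives $U<0$ near $\theta_1$.

If instead $\theta_1=0$, we let $\theta_0\to0$ and distinguish three cases.

(a) If $n=0$, then $\operatorname{Re}\gamma>0$ along the whole arc for small $\theta_0$, so $U=\operatorname{Re}\dot Z(t_*)<0$.

(b) If $0<\varphi_*<\pi/2$, then eq. (36) with $\varphi_c=0$ gives $U<0$ for small $\theta_0$.

(c) If $\varphi_*=\pi/2$, then $U=\operatorname{Im}\dot Z(t_*)$. By eq. (34), $\operatorname{Im}\gamma$ has the sign of $\varphi$, so $\operatorname{Im}\dot Z$ first rises from zero and then falls. Suppose that $U\ge0$ along a sequence $\theta_0\to0$. Then $\operatorname{Im}Z$ is nondecreasing on $[0,t_*]$. Normalizing and passing to the limit, we obtain a nondecreasing solution on $[0,t_c)$ of the variational equation

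$$\ddot Y+\frac{4\mu}{(\mu-1)(t_c^2-t^2)}\,Y=0,\qquad Y(0)=-1,\quad\dot Y(0)=0. \tag{37}$$

The coefficient exceeds $4/t_c^2$, so $Y$ crosses zero before $\pi t_c/4$. It then stays above a positive constant. The coefficient is not integrable at $t_c$, so $\dot Y\to-\infty$, a contradiction.

In every case $U$ changes sign. Therefore *for every $\mu>1$ there is a periodic orbit that swings between two rest points, $\theta=-\theta_0$ and $\theta=2n\pi+\theta_0$ with $0<\theta_0<\pi$. On each swing it passes exactly $n=\lfloor\sqrt{1+\mu}/2\rfloor$ times over the pulley without touching it.* For $1<\mu<3$ this is an orbit of the "smile" type seen numerically in [7].

The range $\mu>1$ cannot be enlarged, in agreement with the study of unbounded motions in [17]. In terms of the tension $\tau=\mu(1+\cos\theta+r\dot\theta^2)/(1+\mu)\geq0$, the equations of motion give

$$\frac{d^2}{dt^2}\big[r(\mu+\cos\theta)\big]=1-\mu+\tau(1-\cos\theta). \tag{38}$$

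For $0<\mu\le1$ the right side is nonnegative, so on a periodic orbit it must vanish identically. This forces radial motion with constant acceleration, and the only periodic motion of that kind is rest.
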